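\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmS}{Straightening Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cdisk{\overline{\mathbb{D}}}
\def\ol{\overline}
\def\sm{\setminus}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\si{\sigma}
\def\vp{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Immediate renormalization and periodic cuts]
{Immediate renormalization of complex polynomials forces a periodic cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a polynomial $f$ with connected Julia set has a polynomial-like
restriction of smaller degree whose filled Julia set $K^*$ is connected.
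We show by counting that two distinct periodic external rays of $f$ land at
the same point of $K^*$. For cubic $f$, Blokh, Oversteegen and Timorin proved
that the rational lamination is non-empty if the critical point outside $K^*$
is non-recurrent. Our result gives a short proof of their theorem and removes
the condition on the critical point.
\end{abstract}

\maketitle

\section{Introduction}

Standard notions of polynomial dynamics are used freely in this section; see
\cite{mil06}. Let $f$ be a polynomial of degree $d\ge 2$ with connected Julia
set. Two distinct external rays of $f$ with rational arguments and a common
landing point make up a \emph{rational cut}. If $f$ has no such cuts, its
\emph{rational lamination} is called \emph{empty}. As in \cite{bot23}, this
term presupposes that the Julia set is connected.

Rational cuts are the material from which puzzles are built, so one wants to
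know which polynomials lack them. In degree two, all such polynomials lie in
the closure of the principal hyperbolic domain, and the same is conjectured in
degree three. With this conjecture in mind, Blokh, Oversteegen and Timorin
\cite{bot23} studied cubic polynomials that have no rational cuts but contain
quadratic dynamics in the following sense.

\begin{dfn}[\cite{dh85}]\label{d:pl}
Let $U^*\Subset V^*$ be open Jordan disks. If $f:U^*\to V^*$ is proper of
degree $k\ge 2$, we call it a \emph{polynomial-like (PL) restriction} of $f$,
or a \emph{quadratic-like (QL)} one when $k=2$. Its \emph{filled Julia set}
$K^*$ consists of the points whose forward orbits are contained in $U^*$.
\end{dfn}

Their main result is this.

\begin{thm}[{\cite[Theorem 1.2]{bot23}}]\label{t:recur}
If a cubic polynomial has empty rational lamination and admits a QL
restriction with connected filled Julia set $K^*$, then its critical point
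outside $K^*$ is recurrent.
\end{thm}

Equivalently, a rational cut exists whenever that critical point is
non-recurrent. We prove that a cut exists whatever the critical point does,
and in all degrees.

\begin{thm}\label{t:cut}
Let $f$ be a polynomial of degree $d$ with connected Julia set. Suppose that
$f$ has a PL restriction of degree $k<d$ with connected filled Julia set
$K^*$. Then two distinct periodic external rays of $f$ land at the same point
of $K^*$.
\end{thm}

Theorem \ref{t:recur} follows from the case $d=3$, $k=2$, which shows in fact
that no polynomial satisfies its hypotheses. The conjecture above remains
untouched for polynomials without such a QL restriction.

The proof in \cite{bot23} uses the decorations of $K^*$ (the components of
$K(f)\sm K^*$), prime ends, invariant quadratic gaps, and Ma\~n\'e's theorem
on non-recurrent critical points. We use none of these. For a suitable $n$, we
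find at least $k^n$ rays fixed by $f^n$ that land in $K^*$, and we observe that
at most $k^n-1$ landing points are available to them. The rays are kept near
$K^*$ by a simple fact: at low potential, a fundamental segment of a ray is too
short to cross the annulus $V^*\sm\ol{U^*}$.

Rays approaching a PL filled Julia set were studied in
\cite{lp96,bclos16,pz19} in the case where this set is a component of a
disconnected $K(f)$. Our sets $A$ and $B$ below are analogues of the sets of
arguments in \cite[Section 3]{pz19}. The result closest to Theorem
\ref{t:cut} is due to Levin \cite{lev20}, who allows connected $K(f)$ and
shows, among other things, that a decoration can be attached to $K^*$ only at
a (pre)periodic point. He needs an additional hypothesis, called (p2): the
rays accumulating in $K^*$ meet the boundary of a suitable PL neighborhood only
at potentials bounded away from zero. We do not assume (p2). Lemma
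\ref{l:trap} provides this kind of control for a family of rays large enough
for our count.

Several ingredients are classical. Lemma \ref{l:short} is the estimate behind
the landing of periodic rays. Counting periodic points by traces goes back to
Bowen and Lanford \cite{bl70}, and comparing fixed rays with fixed points is
familiar from Goldberg and Milnor \cite{gm93}. Carrying rays to the
straightened polynomial, as in Lemma \ref{l:few}, is a device used in
\cite{pz19,lev20,bot23}.

Throughout, $f$, $d$, $k$, $U^*$, $V^*$ and $K^*$ are as in Definition
\ref{d:pl} and Theorem \ref{t:cut}. After an affine conjugation, $f$ is monic.
We write $K=K(f)$ for its filled Julia set.

\section{Preliminaries}

\subsection{External rays}
For a monic polynomial $P$ with connected filled Julia set, let
$\Phi_P:\C\sm\cdisk\to\C\sm K(P)$ be the B\"ottcher parametrization. It is a
conformal isomorphism conjugating $w\mapsto w^{\deg P}$ to $P$. The external
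ray of $f$ with argument $\al\in\R/\Z$ is the curve
$$
R_\al(s)=\Phi_f\left(e^{s+2\pi i\al}\right),\qquad s>0,
$$
and $s$ is called the \emph{potential}. If $\si:\R/\Z\to\R/\Z$ denotes
multiplication by $d$, then
\begin{equation}\label{e:ray}
f(R_\al(s))=R_{\si(\al)}(ds).
\end{equation}
If $\al$ is $\si$-periodic, then $R_\al$ \emph{lands}, that is, $R_\al(s)$
converges as $s\to0$; see \cite[Theorem 18.10]{mil06}.

We need the following general property of Riemann maps, stated here for
$\Phi_P$.

\begin{thm}[{\cite[Proposition 2.14]{pom92}}]\label{t:curves}
If a curve $\ga$ in $\C\sm K(P)$ converges to a point of $K(P)$, then
$\Phi_P^{-1}\circ\ga$ converges to a point of the unit circle. Curves
converging to distinct points of $K(P)$ yield distinct points of the circle.
\end{thm}

\begin{lem}\label{l:short}
The length of $R_\al([r,dr])$ tends to $0$ as $r\to0$, uniformly in $\al$.
\end{lem}

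\begin{proof}
Let $\delta(r)$ be the supremum of $\dist(\Phi_f(w),K)$ over
$1<|w|\le e^{dr}$. Then $\delta(r)\to0$ as $r\to0$. The Koebe one-quarter
theorem, applied in the disk of radius $|w|-1$ about $w$, gives
$(|w|-1)|\Phi_f'(w)|\le 4\dist(\Phi_f(w),K)$. Hence the length is at most
$$
4\delta(r)\int_{e^r}^{e^{dr}}\frac{dx}{x-1}
=4\delta(r)\log\frac{e^{dr}-1}{e^r-1},
$$
and the logarithm tends to $\log d$.
\end{proof}

\subsection{PL restrictions}
The set $K^*$ is a non-empty compact forward invariant subset of $U^*\cap K$.
Only the topological part of the next theorem will be used.

\begin{thmS}[\cite{dh85}]
There are a monic polynomial $P$ of degree $k$ and a homeomorphism $\vp$ from a
neighborhood of $K^*$ onto a neighborhood of $K(P)$ such that $\vp(K^*)=K(P)$
and $\vp\circ f=P\circ\vp$ near $K^*$.
\end{thmS}

\begin{lem}\label{l:pl}
The PL restriction has the following properties.
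\begin{enumerate}
\item We have $\ol{U^*}\cap f^{-1}(V^*)=U^*$. Hence a connected subset of
$f^{-1}(V^*)$ that meets $U^*$ lies in $U^*$.
\item The disk $V^*$ contains points of every sufficiently small positive
potential.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (1) holds because $f:U^*\to V^*$ is proper. For (2), suppose that
$V^*\subset K$. Then the iterates of $f$ are uniformly bounded on $V^*$, hence
equicontinuous at every $x\in K^*$. The orbit of $x$ lies in the compact set
$K^*\subset U^*$, so the orbits of all points close to $x$ stay in $U^*$. This
makes $K^*$ open, which is absurd. Thus $V^*$ contains a point outside $K$. A
path in $V^*$ from this point to $K^*$ passes through all smaller positive
potentials.
\end{proof}

\section{Trapped rays and their arguments}

By Lemmas \ref{l:short} and \ref{l:pl}(2), we can fix $r>0$ so small that $V^*$
contains a point of potential $dr$ and every segment $R_\al([r,dr])$ is shorter
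than $\dist(\ol{U^*},\C\sm V^*)$. Then
\begin{equation}\label{e:step}
R_\al(r)\in\ol{U^*}\quad\Longrightarrow\quad R_\al([r,dr])\subset V^*.
\end{equation}

\subsection{Renormalization on the circle}
Define open subsets of $\R/\Z$ by
$$
A=\{\al: R_\al(r)\in U^*\},\qquad B=\{\al: R_\al(dr)\in V^*\}.
$$
The map $\si:A\to B$ is a one-dimensional counterpart of $f:U^*\to V^*$.

\begin{lem}\label{l:circle}
The sets $A$ and $B$ are non-empty, $\ol A\subset B$, and $B\ne\R/\Z$. If $I$
is a component of $B$, then exactly $k$ of the $d$ arcs forming $\si^{-1}(I)$
lie in $A$.
\end{lem}

\begin{proof}
The choice of $r$ gives $B\ne\varnothing$, and \eqref{e:step} gives
$\ol A\subset B$. Let $\be\in B$. By \eqref{e:ray}, the $f$-preimages of
$R_\be(dr)$ are the $d$ distinct points $R_\al(r)$ with $\si(\al)=\be$. They
are therefore simple, and exactly $k$ of them lie in $U^*$. So $\be$ has
exactly $k$ preimages under $\si$ in $A$; in particular, $A\ne\varnothing$.

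By \eqref{e:ray} and Lemma \ref{l:pl}(1), a connected subset of $\si^{-1}(B)$
either lies in $A$ or misses $A$. If $B$ were the whole circle, then $A$ would
be the whole circle too, and we would have $k=d$. Hence the components of $B$
are open arcs. Each arc of $\si^{-1}(I)$ lies in $A$ or misses $A$, and the
last claim follows.
\end{proof}

\subsection{Trapped rays stay in $U^*$}
Call an argument $\al$, and the ray $R_\al$, \emph{trapped} if
$\si^j(\al)\in A$ for all $j\ge0$.

\begin{lem}\label{l:trap}
If $\al$ is trapped, then $R_\al((0,r])\subset U^*$. If $\al$ is also periodic,
then $R_\al$ lands in $K^*$.
\end{lem}

\begin{proof}
We show by induction on $j$ that $R_\al([r/d^j,r])\subset U^*$ for all trapped
$\al$. For $j=0$, this is the definition of $A$. Assume it for some $j$, and let
$\al$ be trapped. Since $\si(\al)$ is also trapped, the inductive assumption
and \eqref{e:step} give
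$$
f\left(R_\al([r/d^{j+1},r])\right)=R_{\si(\al)}([r/d^j,dr])\subset V^*.
$$
The arc $R_\al([r/d^{j+1},r])$ contains the point $R_\al(r)\in U^*$, so it lies
in $U^*$ by Lemma \ref{l:pl}(1). This completes the induction.

If $\al$ is periodic, let $x$ be the landing point of $R_\al$. Every $f^j(x)$
is the landing point of a trapped ray, so the orbit of $x$ lies in
$\ol{U^*}\subset V^*$. By Lemma \ref{l:pl}(1), it lies in $U^*$. Thus
$x\in K^*$.
\end{proof}

\section{Counting periodic rays}

\subsection{Trapped rays are many}

\begin{lem}\label{l:many}
For some $n\ge1$, at least $k^n$ trapped arguments are fixed by $\si^n$.
\end{lem}

\begin{proof}
Only finitely many components of $B$ meet the compact set $\ol A\subset B$.
Denote them by $I_1,\dots,I_m$. By Lemma \ref{l:circle}, exactly $k$ continuous
branches of $\si^{-1}$ on each $I_j$ take values in $A$; call them
\emph{admissible}. Distinct admissible branches have disjoint images. The
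closure of each image is a connected subset of $\ol A$, hence a compact subarc
of some $I_i$. Let $M_{ij}$ be the number of admissible branches that map $I_j$
into $I_i$. Every column of the matrix $M=(M_{ij})$ sums to $k$, so $k$ is an
eigenvalue of $M$.

The trace of $M^n$ is the number of sequences $(g_1,\dots,g_n)$ of admissible
branches such that $g_1\circ\dots\circ g_n$ is defined on some $I_j$ and maps it
into itself. Such a composition takes $I_j$ into a compact subarc of $I_j$, so
it has a fixed point $\al$. Then $\si^n(\al)=\al$, and $\si^{l-1}(\al)$ lies in
the image of $g_l$ for $l=1,\dots,n$. It follows that $\al$ is trapped and that
$\al$ determines the sequence. Thus at least $\tr M^n$ trapped arguments are
fixed by $\si^n$.

Let $\la_1=k,\la_2,\dots,\la_m$ be the eigenvalues of $M$, listed with
multiplicity. Apply Dirichlet's simultaneous approximation theorem to the
arguments of the non-zero ones. It gives $n\ge1$ with
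$\operatorname{Re}\la_i^n\ge0$ for all $i$. For this $n$,
$$
\tr M^n=\sum_{i=1}^m\operatorname{Re}\la_i^n\ge k^n. \qedhere
$$
\end{proof}

\subsection{Landing points are few}
It is here that the connectedness of $K^*$ is used.

\begin{lem}\label{l:few}
For every $n\ge1$, at most $k^n-1$ points of $K^*$ are landing points of rays
$R_\al$ with $\si^n(\al)=\al$.
\end{lem}

\begin{proof}
Take $P$ and $\vp$ from the Straightening Theorem. The set $K(P)=\vp(K^*)$ is
connected, so $\Phi_P$ is defined. For each landing point $x$ as in the lemma,
choose a ray $R_\al$ with $\si^n(\al)=\al$ that lands at $x$. For small $s$, put
$\ga(s)=\vp(R_\al(s))$. This curve lies in $\C\sm K(P)$ and converges to
$\vp(x)$ as $s\to0$. By Theorem \ref{t:curves}, the curve
$w(s)=\Phi_P^{-1}(\ga(s))$ converges to a point $\zeta(x)$ of the unit circle,
and the map $x\mapsto\zeta(x)$ is injective.

For small $s$, the first $n$ iterates of $R_\al(s)$ are close to $K^*$, so
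\eqref{e:ray} gives $P^n(\ga(s))=\ga(d^ns)$. That is, $w(s)^{k^n}=w(d^ns)$.
Letting $s\to0$, we get $\zeta(x)^{k^n}=\zeta(x)$. This equation has exactly
$k^n-1$ solutions on the unit circle.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:cut} and \ref{t:recur}]
Take $n$ from Lemma \ref{l:many}. By Lemma \ref{l:trap}, at least $k^n$ rays
with $\si^n$-fixed arguments land in $K^*$. By Lemma \ref{l:few}, they have at
most $k^n-1$ landing points. Two of them must land together, which proves
Theorem \ref{t:cut}.

Periodic arguments are rational, so these two rays form a rational cut. In
particular, a cubic polynomial with connected Julia set that has a QL
restriction with connected $K^*$ never has empty rational lamination. This
proves Theorem \ref{t:recur}.
\end{proof}

\end{document}
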